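\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\piq}{\pi_{1}^{qtop}}
\newcommand{\piqx}{\pi_{1}^{qtop}(X,x_0)}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\FSym}{\operatorname{FSym}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HE}{\mathbb{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Polish groups which are fundamental groups of Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A countable group is the fundamental group of a Peano continuum exactly when it is finitely presented. For uncountable groups it is natural to pose the realization problem together with the quotient topology, which the fundamental group receives from the loop space. We solve this problem for locally compact groups: a locally compact Hausdorff group is the quasitopological fundamental group of a Peano continuum if and only if it is second countable, totally disconnected and compactly presented.

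We also construct a Peano continuum whose fundamental group is the group of all permutations of the natural numbers, and for which the quotient topology is the topology of pointwise convergence. The construction rests on a finite presentation of the infinite symmetric group relative to subgroups that can be carried by small loops.
\end{abstract}

\section{Introduction}

The subject of this paper is the realization problem for fundamental groups of Peano continua, that is, of compact, connected, locally connected metric spaces. Which groups occur?

For countable groups the answer is known. Shelah \cite{Shelah} proved that a countable fundamental group of a Peano continuum is finitely generated (see also \cite{Paw}). In fact the continuum is then semilocally simply connected and the group is finitely presented \cite{CC}\cite{DV}. When the group is uncountable, it carries more structure. The quotient topology from the loop space makes it a quasitopological group $\piqx$, which is an invariant of homotopy type. Brazas and Fabel \cite{BF} relate the separation properties of $\piqx$ to local properties of $X$, and they give conditions under which $\piqx$ is a topological group. Being first countable is one such condition. Being locally compact Hausdorff is another, by a theorem of Ellis. Their non-discrete metrizable examples are countable products of discrete groups. This leaves open which topological groups actually arise.

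We prove the following. All isomorphisms are isomorphisms of topological groups.
\begin{enumerate}
\item Theorem \ref{main1}: A locally compact Hausdorff group is isomorphic to $\piqx$ for some Peano continuum $X$ if and only if it is second countable, totally disconnected and compactly presented. Thus $SL_n(\mathbb{Q}_p)$, the automorphism group of a locally finite regular tree and Neretin's group all occur, while $\mathbb{R}$ and $\mathbb{Q}_p$ do not.
\item Theorem \ref{main2}: There is a Peano continuum $X$ such that
\[\piqx\cong \Sym(\N),\]
where $\Sym(\N)$ is the group of all permutations of $\N$ with the topology of pointwise convergence.
\item Theorem \ref{realize}: A non-archimedean Polish group occurs whenever it has a finite presentation, in a suitable sense, relative to groups whose small elements are carried by small loops. Both of the results above use this theorem.
\end{enumerate}
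In each case $X$ may be taken to have dimension at most two (Remark \ref{dimtwo}). As far as we know, it was not known that $SL_n(\mathbb{Q}_p)$ and $\Sym(\N)$ are fundamental groups of Peano continua even as abstract groups.

Theorem \ref{main2} is the harder result. In a locally compact example, an open subgroup is carried by small loops at a single point. This is impossible for $\Sym(\N)$, since a null sequence of loops has an infinite concatenation, whereas a null sequence of permutations need not have an infinite product (Example \ref{nottight}). Uncountably many relations of $\Sym(\N)$ must therefore be derived from relations in subgroups where infinite products do converge.

Earlier general realization theorems give up local connectivity, metrizability or compactness. Every countable group is the fundamental group of a compact subset of $\mathbb{R}^4$ \cite{Virk}, and every group of non-measurable cardinality is the fundamental group of a compact Hausdorff space \cite{Prz}. Every topological group is realized by some space when the quotient topology is replaced by the finest coarser group topology \cite{Brazas}. Free topological groups are realized by compacta which are not locally connected in \cite{BB} and \cite[Section 5]{BF}.

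We do not obtain a classification of all the Polish groups that occur. In particular, we do not know if such a group can be connected and non-trivial (Problem \ref{connected}).

\section{Homomorphisms out of $\piqx$}

Unless we say otherwise, $X$ is a Peano continuum with basepoint $x_0$. The loop space $\Omega(X,x_0)$ is Polish in the topology of uniform convergence, and $\piqx$ has the quotient topology for the map $\pi:\Omega(X,x_0)\to\pi_1(X,x_0)$, $\pi(\alpha)=[\alpha]$. Translations and inversion in $\piqx$ are homeomorphisms, and based maps induce continuous homomorphisms \cite[Section 2]{BF}. We write $\alpha\cdot\beta$ for concatenation, $\alpha^-$ for the reverse of $\alpha$, and $\alpha_t$ for the restriction of $\alpha$ to $[0,t]$. If $\alpha$ is a path starting at $x_0$ and $N$ is a neighborhood of $\alpha(1)$, let
\[H(\alpha,N)=\{[\alpha\cdot\gamma\cdot\alpha^-]\mid \gamma\text{ is a loop in }N\text{ based at }\alpha(1)\}.\]
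This is a subgroup of $\pi_1(X,x_0)$. The next lemma is known from the theory of semicoverings \cite{FZ13}\cite{TPM}. We include the short proof.

\begin{lemma}\label{open}
\begin{enumerate}
\item If $V$ is a neighborhood of $1$ in $\piqx$ and $\alpha$ is a path starting at $x_0$, then $H(\alpha,N)\subseteq V$ for some neighborhood $N$ of $\alpha(1)$.
\item Let $H$ be a subgroup such that, for each path $\alpha$ starting at $x_0$, some $H(\alpha,N)$ lies in $H$. Then $H$ is open in $\piqx$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $N$ is small, the loops $\alpha\cdot\gamma\cdot\alpha^-$ are uniformly close to the null-homotopic loop obtained by taking $\gamma$ constant.

2. Let $\alpha$ be a loop. For each $t$, choose an open neighborhood $N_t$ of $\alpha(t)$ with $H(\alpha_t,N_t)\subseteq H$. If $\alpha$ maps the interval between $s$ and $t$ into $N_t$, then $H(\alpha_s,N_t)=H(\alpha_t,N_t)$. By compactness there are a partition $0=t_0<\dots<t_n=1$ and open sets $N_i\supseteq\alpha([t_{i-1},t_i])$ with $H(\alpha_{t_{i-1}},N_i)\subseteq H$. For $0<i<n$, choose a path connected open set $O_i$ with $\alpha(t_i)\in O_i\subseteq N_i\cap N_{i+1}$.

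The loops $\beta$ with $\beta([t_{i-1},t_i])\subseteq N_i$ and $\beta(t_i)\in O_i$ form a neighborhood of $\alpha$. Given such a $\beta$, join $\alpha(t_i)$ to $\beta(t_i)$ by a path $\epsilon_i$ in $O_i$, and let $\epsilon_0,\epsilon_n$ be constant. Then
\[[\beta][\alpha]^{-1}=\prod_{i=1}^{n}\left[\alpha_{t_{i-1}}\cdot\epsilon_{i-1}\cdot\beta|_{[t_{i-1},t_i]}\cdot\epsilon_i^-\cdot\alpha_{t_i}^-\right],\]
and the $i$-th factor lies in $H(\alpha_{t_{i-1}},N_i)$. Hence the preimage under $\pi$ of each right coset of $H$ is open.
\end{proof}

A topological group $G$ is \textbf{non-archimedean} if its open subgroups form a neighborhood base at $1$. For such a $G$, we call a homomorphism $\rho:\pi_1(X,x_0)\to G$ \textbf{continuous at} $x\in X$ if there is a path $\alpha$ from $x_0$ to $x$ such that every open subgroup of $G$ contains $\rho(H(\alpha,N))$ for some $N$. Changing $\alpha$ conjugates all of the groups $H(\alpha,N)$ by one element, so the condition then holds for every path from $x_0$ to $x$. Lemma \ref{open} gives the following.

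\begin{corollary}\label{pointwise}
A homomorphism from $\piqx$ to a non-archimedean group is continuous iff it is continuous at every point of $X$.
\end{corollary}

We use two facts from descriptive set theory. Analytic sets have the Baire property \cite[21.6]{Kechris}. If $A$ is a non-meager subset of a Polish group and has the Baire property, then $AA^{-1}$ is a neighborhood of $1$ (Pettis' theorem \cite[9.9]{Kechris}). For other uses of Baire category in loop spaces, see \cite{Corson}\cite{Paw}.

\begin{lemma}\label{openmap}
If $G$ is a Polish group, every continuous bijective homomorphism $\rho:\piqx\to G$ is a homeomorphism.
\end{lemma}
\begin{proof}
Fix a countable base for $\Omega(X,x_0)$. The union of the basic sets with meager image under $\rho\pi$ has meager image, so some loop $\alpha$ lies outside it. Let $V$ be an open neighborhood of $1$ in $\piqx$. Since $\alpha\cdot\alpha^-\in\pi^{-1}(V)$, there is an open neighborhood $\mathcal{U}$ of $\alpha$ with $\pi(\mathcal{U})\pi(\mathcal{U})^{-1}\subseteq V$. The set $\rho\pi(\mathcal{U})$ is analytic and non-meager, so $\rho(V)$ is a neighborhood of $1$ by Pettis' theorem. By translation, $\rho$ is open.
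\end{proof}

\section{Peano continua from presentations}

\subsection{On tight groups}

We begin with the groups that will serve as building blocks.

\begin{definition}
A \textbf{model} of a topological group $G$ is a based Peano continuum $(X,x_0)$ together with an isomorphism of topological groups $\piqx\to G$. The model is \textbf{tight} if, for every neighborhood $N$ of $x_0$, the image of $\pi_1(N,x_0)$ is open in $G$. A \textbf{tight group} is a Polish group which has a tight model.
\end{definition}

Tight groups are non-archimedean by Lemma \ref{open}. In a tight model, any sequence converging to $1$ in $G$ is represented by loops whose diameters tend to $0$. Wreath products below are unrestricted, and powers carry the product topology.

\begin{proposition}\label{tight}
The following groups are tight:
\begin{enumerate}
\item finitely presented discrete groups,
\item countable products of tight groups,
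\item second countable profinite groups,
\item the wreath product $\Gamma^{S}\rtimes\Lambda$, where $\Gamma$ and $\Lambda$ are finitely presented discrete groups and $\Lambda$ acts on a countable set $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
The constructions are standard. By Lemma \ref{openmap}, an isomorphism from $\piqx$ onto one of these groups is a homeomorphism as soon as it is continuous.

1. Use a finite presentation complex.

2. Let $X_n$ be a tight model of $H_n$. The isomorphism $\piq(\prod X_n)\to\prod H_n$ is continuous because each coordinate is induced by a projection. The loops in a basic neighborhood $N_1\times\dots\times N_k\times\prod_{n>k}X_n$ of the basepoint represent an open subgroup.

3. Let $U=\varprojlim U/U_k$, where the $U_k$ are decreasing open normal subgroups. Embed $U/U_k$ in a special unitary group $SU(n_k)$. This embeds $U$ in $Z=\prod_k SU(n_k)$, which is a simply connected Peano continuum. The coset space $X=U\backslash Z$ is a Peano continuum, and $Z\to X$ is the inverse limit of the finite coverings $U_k\backslash Z\to X$. Paths and homotopies therefore lift uniquely. Sending a loop to the endpoint of its lift from $1$ gives an isomorphism $\pi_1(X,x_0)\to U$. It is continuous at each point, since sufficiently small loops lift to loops in $U_k\backslash Z$. If $O$ is a path connected neighborhood of $1$ in $Z$, then each element of $U\cap O$ is represented by a loop in the image of $O$. Thus the model is tight.

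4. Let $Z$ and $K$ be finite complexes with fundamental groups $\Gamma$ and $\Lambda$. The group $\Lambda$ permutes the coordinates of $Z^S$ and fixes the basepoint. The space $X=\Lambda\backslash(\widetilde{K}\times Z^S)$ is a locally trivial bundle over $K$ with fiber $Z^S$ and with a section. It is a Peano continuum with fundamental group $\Gamma^S\rtimes\Lambda$. Small loops in $X$ lift to small loops in the covering space $\widetilde{K}\times Z^S$, which gives continuity at each point. Tightness follows from the tightness of the fiber, since $\Gamma^S$ is open.
\end{proof}

\begin{example}\label{nottight}
The group $\Sym(\N)$ is not tight. Otherwise the transpositions $(n\;\,n+1)$ would be represented by a null sequence of loops. The finite concatenations of these loops, suitably parameterized, converge to the infinite concatenation. Hence the products $(0\;1)(1\;2)\cdots(n\;\,n+1)$ would converge in $\Sym(\N)$. But their pointwise limit is the map $k\mapsto k+1$, which is not surjective.
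\end{example}

\subsection{On relative presentations}

We glue tight models along copies of the Hawaiian earring $\HE$, based at its wild point. Call a Polish group $J$ \textbf{finitely layered} if it has a neighborhood base at $1$ of open normal subgroups $J=J_0\supseteq J_1\supseteq\cdots$ such that each $J_k/J_{k+1}$ is finitely generated. In this case $J=\varprojlim J/J_k$. Second countable profinite groups are finitely layered, and so are countable products of finitely generated discrete groups.

\begin{lemma}\label{earring}
If $J$ is finitely layered, there is a continuous epimorphism $\theta:\piq(\HE)\to J$ with the following property. For each continuous homomorphism $\phi:J\to H$ and each tight model $X$ of $H$, there is a based map $f:\HE\to X$ with $f_\ast=\phi\theta$.
\end{lemma}
\begin{proof}
Choose a finite non-empty set $A_k\subseteq J_k$ which generates $J_k$ modulo $J_{k+1}$. Index the circles of $\HE$ by the disjoint union of the $A_k$, and let $\ell_a$ be the class of the circle with index $a$. Collapsing the circles indexed by $A_j$ for $j\geq k$ gives a continuous homomorphism from $\piq(\HE)$ to a discrete free group. Follow it by the homomorphism $\ell_a\mapsto aJ_k$ to $J/J_k$. These maps are compatible, and they define $\theta$.

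Given $g\in J$, choose inductively words $w_k$ in $A_k$ with $g\in w_0\cdots w_kJ_{k+1}$. The infinite concatenation of the corresponding loops is sent to $g$. Thus $\theta$ is onto.

The elements $\phi(a)$ converge to $1$, so they are represented by a null sequence of loops in $X$. These loops define $f$. The homomorphisms $f_\ast$ and $\phi\theta$ agree on the subgroup generated by the $\ell_a$. This subgroup is dense, since every loop in $\HE$ is the uniform limit of its images under the collapsing maps. As $H$ is Hausdorff, $f_\ast=\phi\theta$.
\end{proof}

\begin{definition}\label{presentation}
A \textbf{finite tight presentation} consists of
\begin{enumerate}
\item finitely many tight groups $H_1,\dots,H_m$, called \textbf{vertex groups},
\item finitely many \textbf{single relators} in the free product $H_1\ast\cdots\ast H_m$,
\item finitely many \textbf{families} of relations
\[u\,\phi(j)\,u^{-1}=\psi(j)\qquad(j\in J),\]
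where $u$ is an element of the free product, $J$ is finitely layered, and $\phi,\psi$ are continuous homomorphisms from $J$ to vertex groups.
\end{enumerate}
It presents the abstract quotient of the free product by these relations. A topological group $G$ \textbf{has a finite tight presentation} if there is an isomorphism from such a quotient to $G$ which is continuous on each vertex group.
\end{definition}

\begin{theorem}\label{realize}
Every non-archimedean Polish group $G$ with a finite tight presentation has a model. If the homomorphism $H_1\to G$ is open, then $G$ is tight.
\end{theorem}
\begin{proof}
Take the disjoint union of tight models $(X_i,x_i)$ of the vertex groups, and join $x_1$ to each other $x_i$ by an arc. For each family, Lemma \ref{earring} gives maps $f,g$ from $\HE$ into the appropriate models with $f_\ast=\phi\theta$ and $g_\ast=\psi\theta$. Attach a cylinder $\HE\times[0,1]$ by $f$ at one end and by $g$ at the other. Call the result $Y$.

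The arcs and cylinders provide open collars, so van Kampen's theorem applies without any local hypothesis. It shows that $\pi_1(Y,x_1)$ is obtained from $H_1\ast\cdots\ast H_m$ by adjoining, for each family, a letter $v$ and the relations $vf_\ast(w)v^{-1}=g_\ast(w)$ for $w\in\pi_1(\HE)$. Since $\theta$ is onto, these are exactly the relations $v\phi(j)v^{-1}=\psi(j)$ for $j\in J$. Attach a $2$-cell along a loop representing $vu^{-1}$ for each family, and a $2$-cell for each single relator. The resulting space $X$ is connected, and it is a Hausdorff quotient of a finite disjoint union of Peano continua. Hence $X$ is a Peano continuum. The presentation gives an isomorphism $\rho:\pi_1(X,x_1)\to G$.

To check continuity, suppose $O$ is a neighborhood of a point $x$ and the inclusion of $O$ is homotopic to a map $r$ into a Peano subcontinuum on whose fundamental group $\rho$ is already known to be continuous. If $\eta$ is the track of $x$, each loop $\gamma$ in $O$ based at $x$ is homotopic to $\eta\cdot(r\circ\gamma)\cdot\eta^-$. Since $r$ takes small loops at $x$ to small loops at $r(x)$, $\rho$ is continuous at $x$.

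Every point of $Y$ has a neighborhood in $Y$ which deforms into some $X_i$. So $\rho$ induces a continuous homomorphism on $\piq(Y,x_1)$ by Corollary \ref{pointwise}. Every point of $X$ has a neighborhood which deforms into $Y$, so $\rho$ is continuous. By Lemma \ref{openmap}, it is a homeomorphism. Finally, each neighborhood of $x_1$ in $X$ contains a neighborhood of $x_1$ in $X_1$. This proves the last statement.
\end{proof}

\section{Which locally compact groups occur?}

A locally compact group $G$ is \textbf{compactly presented} if it has a compact generating set $\Sigma$ such that the relations of some bounded length among the elements of $\Sigma$ are defining relations for $G$. The same is then true of every compact generating set \cite[Section 8.A]{CH}. A discrete group is compactly presented iff it is finitely presented.

\begin{lemma}\label{td}
If $G=\piqx$ is locally compact and Hausdorff, then $G$ is a second countable, totally disconnected topological group.
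\end{lemma}
\begin{proof}
By Ellis' theorem \cite{Ellis}, $G$ is a topological group. As a continuous image of $\Omega(X,x_0)$ it has a countable network, and a locally compact Hausdorff space with a countable network is second countable.

Let $O$ be a neighborhood of $1$. By the Gleason--Yamabe theorem \cite{Tao}, there are an open subgroup $G'$ and a compact normal subgroup $K\subseteq O$ of $G'$ such that $G'/K$ is a Lie group. Choose a neighborhood $V\subseteq G'$ of $1$ whose image in $G'/K$ contains no non-trivial subgroup. Every subgroup contained in $V$ lies in $K$. The two parts of Lemma \ref{open} now show that $K$ is open. Thus $G$ is non-archimedean, and so it is totally disconnected.
\end{proof}

For the next lemma we need the generalized universal covering. Let $\widetilde{X}$ be the set of homotopy classes of paths starting at $x_0$, with basic open sets
\[B([\alpha],N)=\{[\alpha\cdot\epsilon]\mid\epsilon\text{ is a path in }N\},\]
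where $N$ is an open neighborhood of $\alpha(1)$. These sets are path connected, and $\pi_1(X,x_0)$ acts on $\widetilde{X}$ by homeomorphisms. If $\piqx$ is $T_1$, then the endpoint projection has unique path lifting \cite[Section 3.1]{BF}, and consequently $\widetilde{X}$ is simply connected \cite{FZ07}.

We also need Macbeath's theorem \cite[I.8.10]{BH}. Suppose $G$ acts by homeomorphisms on a simply connected space, and $V$ is a path connected open set whose translates cover the space. Then $G$ has a presentation with generating set $\{g\mid gV\cap V\neq\emptyset\}$ and with relators of length three.

\begin{lemma}\label{cp}
If $G=\piqx$ is locally compact and Hausdorff, then $G$ is compactly presented.
\end{lemma}
\begin{proof}
Call a path connected open set $N\subseteq X$ \emph{small} if $H(\alpha,N)$ is relatively compact for one, and hence every, path $\alpha$ from $x_0$ into $N$. Small sets cover $X$ by Lemma \ref{open}. Choose path connected open sets $O_1,\dots,O_m$ covering $X$ such that each $\overline{O_i}$ lies in a small set $N_i$. Number them so that $x_0\in O_1$ and each later $O_i$ meets an earlier one. Let $\alpha_1$ be constant. Inductively choose $\alpha_i$ ending in $O_i$ so that $B_i=B([\alpha_i],O_i)$ meets an earlier $B_j$.

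The set $V=\bigcup_i B_i$ is open and path connected, and its translates cover $\widetilde{X}$. By Macbeath's theorem, $G$ is presented by relators of length three on the symmetric set $\Sigma=\{g\mid gV\cap V\neq\emptyset\}$.

We claim $\Sigma$ is relatively compact. Fix $i$ and $j$. If $gB_i\cap B_j$ contains a point lying over $z\in O_i\cap O_j$, then
\[g=[\alpha_j\cdot\epsilon_j\cdot\epsilon_i^-\cdot\alpha_i^-]\]
for paths $\epsilon_i$ in $O_i$ and $\epsilon_j$ in $O_j$ which end at $z$. Suppose $g'$ is obtained in the same way from $z',\epsilon_i',\epsilon_j'$, and that $\eta$ is a path from $z$ to $z'$ in $N_i\cap N_j$. Then
\[g'=[\alpha_j\cdot\epsilon_j'\cdot\eta^-\cdot\epsilon_j^-\cdot\alpha_j^-]\;g\;[\alpha_i\cdot\epsilon_i\cdot\eta\cdot(\epsilon_i')^-\cdot\alpha_i^-],\]
which lies in $H(\alpha_j,N_j)\,g\,H(\alpha_i,N_i)$. The compact set $\overline{O_i}\cap\overline{O_j}$ meets only finitely many path components of $N_i\cap N_j$, since these components are open. So $\Sigma$ lies in finitely many relatively compact double cosets. This proves the claim.

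Let $\mathcal{U}_n$ be the open set of loops which map each interval $[\frac{k-1}{n},\frac{k}{n}]$ into one of the $O_i$. If $\beta\in\mathcal{U}_n$, the lift $t\mapsto[\beta_t]$ maps the $k$-th interval into a single translate $g_kV$. Consecutive sets in the list $V,g_1V,\dots,g_nV,[\beta]V$ intersect, so $[\beta]\in\Sigma^{n+1}$. The analytic sets $\pi(\mathcal{U}_n)$ cover the Polish group $G$, so one of them is non-meager. By Pettis' theorem, $\Sigma^{2n+2}$ is a neighborhood of $1$ for this $n$. Hence $\overline{\Sigma}\subseteq\Sigma^{2n+3}$. Adjoin each element of $\overline{\Sigma}\setminus\Sigma$ as a new generator, with a relator of length at most $2n+4$ that expresses it in terms of $\Sigma$. The result is a compact presentation of $G$.
\end{proof}

\begin{theorem}\label{main1}
For a locally compact Hausdorff group $G$, the following are equivalent:
\begin{enumerate}
\item $G\cong\piqx$ for some Peano continuum $X$,
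\item $G$ is second countable, totally disconnected and compactly presented,
\item $G$ is tight.
\end{enumerate}
\end{theorem}
\begin{proof}
3. $\Rightarrow$ 1. is trivial, and 1. $\Rightarrow$ 2. is given by Lemmas \ref{td} and \ref{cp}.

2. $\Rightarrow$ 3. We use a familiar description of such groups (compare \cite[Section 8.A]{CH}). By van Dantzig's theorem, $G$ is non-archimedean and has a compact open subgroup $U$. It is generated by $U$ and finitely many elements $s_1,\dots,s_k$. Let $J_i=U\cap s_i^{-1}Us_i$, and define $\psi_i:J_i\to U$ by $\psi_i(j)=s_ijs_i^{-1}$. By Proposition \ref{tight},
\[P=\langle U,v_1,\dots,v_k\mid v_ijv_i^{-1}=\psi_i(j)\text{ for }j\in J_i\rangle\]
is a finite tight presentation, whose vertex groups are $U$ and $k$ copies of $\mathbb{Z}$. Let $K$ be the kernel of the map $P\to G$ which sends $v_i$ to $s_i$ and is the inclusion on $U$.

Put $\Sigma=U\cup\{v_1^{\pm1},\dots,v_k^{\pm1}\}$. Since $G$ is compactly presented, $K$ is normally generated by $K\cap\Sigma^n$ for some $n$. Both $J_i$ and $\psi_i(J_i)$ have finite index in $U$, so each set $Uv_i^{\pm1}$ lies in finitely many left cosets of $U$. By induction, so does $\Sigma^n$. Each left coset of $U$ contains at most one element of $K$. Hence $K\cap\Sigma^n$ is finite. Adding its elements as single relators gives a finite tight presentation of $G$ in which $U\to G$ is open. Theorem \ref{realize} applies.
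\end{proof}

\begin{example}
The group $SL_n(\mathbb{Q}_p)$ acts properly and cocompactly on its Bruhat--Tits building. The automorphism group of a locally finite regular tree acts in the same way on the tree. Both are therefore compactly presented \cite[Section 8.A]{CH}, and so is Neretin's group \cite{LeBoudec}. All of these are quasitopological fundamental groups of Peano continua. The group $\mathbb{Q}_p$ is not, since it is not compactly generated. The compact Hausdorff groups which occur are exactly the metrizable profinite groups.
\end{example}

\section{The infinite symmetric group}

We now show that $\Sym(\N)$ has a finite tight presentation. If $D'\subseteq D$, we regard $\Sym(D')$ as the group of permutations of $D$ supported in $D'$. The group of finitary (that is, finitely supported) permutations of $D$ is denoted $\FSym(D)$.

The main step is Proposition \ref{machine}. It gives finitely many families of relations among permutations of $\N^3$ which imply \emph{all} relations among permutations of one plane. Three such planes are then assembled into the whole group by means of the following lemma.

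\subsection{On generators and amalgams}

The first part of the lemma is due to Dixon, Neumann and Thomas \cite{DNT}.

\begin{lemma}\label{triangle}
Let $D$ be the disjoint union of countably infinite sets $D_1,\dots,D_4$. Put $G=\Sym(D)$ and $G_i=\Sym(D\setminus D_i)$ for $i=1,2,3$.
\begin{enumerate}
\item $G$ is generated by $G_1$ and $G_2$.
\item $G$ is the quotient of $G_1\ast G_2\ast G_3$ obtained by identifying the two copies of $G_i\cap G_j$ for each $i<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define a $2$-dimensional simplicial complex as follows. A vertex of color $i\in\{1,2,3\}$ is an injection $D_i\to D$ whose image has infinite complement. Vertices of distinct colors span a simplex if their images are disjoint and the union of their images has infinite complement. The group $G$ preserves colors and is transitive on the simplices with any given set of colors. So the triangle spanned by the three inclusions is a strict fundamental domain. Its vertices have stabilizers $G_i$ and its edges have stabilizers $G_i\cap G_j$. Statement 1 follows if the subgraph on colors $1,2$ is connected. Statement 2 follows if the complex is simply connected \cite[II.12.21]{BH}.

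Let $v,w$ be vertices of distinct colors. Choose four disjoint infinite sets, two missing the image of $v$ and two missing the image of $w$. Using one set from each pair as an image, we obtain an edge path $v,v',w',w$ in the same two colors. Since each vertex has neighbors of both other colors, the subgraph on any two colors is connected. The same argument, carried out in the complement of the image of a vertex, shows that every vertex link is connected.

Consider consecutive vertices $w,v,w'$ of an edge loop. The path $w,v,w'$ is homotopic to a path from $w$ to $w'$ in the link of $v$. In this way we first remove all vertices of color $3$ from the loop. Next, suppose $v'$ has the color of $v$ and its image lies in that of $v$. The link of $v'$ contains the link of $v$, so $w,v,w'$ is homotopic to $w,v',w'$. We may therefore shrink the images of the vertices of the loop, one at a time, until their union has infinite complement. The loop then lies in the link of a vertex of color $3$, and so it is null-homotopic.
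\end{proof}

Let $\Gamma$ be Houghton's group on three rays. It consists of the permutations of $\N\times\{1,2,3\}$ which are eventually a translation on each ray. We use four properties of this discrete group.
\begin{itemize}
\item It contains every finitary permutation.
\item It is finitely presented \cite{Brown}.
\item The pointwise stabilizer of a finite set is isomorphic to $\Gamma$ (renumber the remaining points), and so is finitely generated.
\item It has an element $t$ all of whose orbits are infinite. For instance, move the first ray inward by two steps and the other rays outward by one step, sending the two displaced points to the two vacant ones.
\end{itemize}
From now on we enumerate the three rays and regard $\Gamma$ as a subgroup of $\Sym(\N)$, where $\N=\{0,1,2,\dots\}$.

Let $\Pi=\N\times\N$. The \textbf{row group} $R$ and the \textbf{column group} $C$ are the copies of $\Gamma^{\N}$ which act on $\Pi$ by
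\[r(x,y)=(r_y(x),y),\qquad c(x,y)=(x,c_x(y)).\]
They carry the product topology. The constant sequences form subgroups $\Gamma_R\subseteq R$ and $\Gamma_C\subseteq C$, and $t$ gives elements $t_R\in\Gamma_R$ and $t_C\in\Gamma_C$. The group $\Gamma_C$ permutes the rows and normalizes $R$. Likewise $\Gamma_R$ normalizes $C$. Row and column arguments like the next one appear in \cite{Abert} and \cite{BS}.

\begin{lemma}\label{rows}
\begin{enumerate}
\item $R$ and $C$ generate $\Sym(\Pi)$.
\item Every finitary permutation of $\Pi$ is a product $r'cr$ of finitary elements $r,r'\in R$ and $c\in C$.
\item Every element of $R$ is a commutator $[r,t_C]$ with $r\in R$. Every element of $C$ is a commutator $[c,t_R]$ with $c\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\sigma$ be an involution of the bottom row, and let its $i$-th $2$-cycle exchange $(x_i,0)$ and $(x_i',0)$. Choose $c\in C$ which moves both of these points to row $i$, for each $i$. Let $r\in R$ be the product of the transpositions of $(x_i,i)$ and $(x_i',i)$. Then $\sigma=c^{-1}rc$. Every permutation is a product of two elements of order at most two, so $\langle R,C\rangle$ contains all permutations of the bottom row.

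The set $\Delta=\{(x,y)\mid x\leq y\}$ meets each row in a finite set. Some element of $R$ carries it to a set which meets each column at most once, and some element of $C$ carries that set into the bottom row. Hence $\Sym(\Delta)\subseteq\langle R,C\rangle$. By symmetry, the same holds for $\Delta'=\{(x,y)\mid y\leq x\}$. Apply part 1 of Lemma \ref{triangle} with $D_1=\Pi\setminus\Delta$ and $D_2=\Pi\setminus\Delta'$.

2. Let $\sigma$ be supported in a finite square $I\times I$. Form a bipartite multigraph on two copies of $I$, with an edge from the row of $p$ to the row of $\sigma(p)$ for each $p\in I\times I$. It is $|I|$-regular, so by K\"onig's theorem its edges have a proper coloring by $I$. Move each $p$ within its row to the column given by its color, then within that column to the row of $\sigma(p)$, and then within that row to $\sigma(p)$. Each of the three steps is a permutation of the square.

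3. Given $q\in R$, the equation $q=rt_Cr^{-1}t_C^{-1}$ says that $q_y=r_y\,r_{t^{-1}(y)}^{-1}$ for all $y$. It can be solved recursively along each orbit of $t$, since these orbits are infinite. The second assertion is symmetric.
\end{proof}

\subsection{On adjoining finitary permutations}

The group $U=R\,\Gamma_C\cong\Gamma^{\N}\rtimes\Gamma$ is tight by Proposition \ref{tight}. Let
\[W_R=\FSym(\Pi)\,R\,\Gamma_C,\qquad W_C=\FSym(\Pi)\,C\,\Gamma_R.\]
Each finitary permutation centralizes an open subgroup of $U$, and $U$ has countable index in $W_R$. So $W_R$ is a non-archimedean Polish group when $U$ is declared open, and it acts continuously on $\Pi$. We topologize $W_C$ symmetrically. The next proof follows the pattern of finite presentations of permutational wreath products \cite{Cornulier}.

\begin{lemma}\label{wtight}
The groups $W_R$ and $W_C$ are tight.
\end{lemma}
\begin{proof}
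By symmetry and Theorem \ref{realize}, it suffices to find a finite tight presentation of $W_R$ with $U$ as a vertex group.

The group $U$ contains the finitary permutations of each row and the finitary permutations of the set of rows. Hence it has finitely many orbits on $\Pi^4$. It has two orbits on two-element subsets of $\Pi$, represented by $p_1=\{(0,0),(1,0)\}$ and $p_2=\{(0,0),(0,1)\}$. Stabilizers of finite sets in $\Gamma$ are finitely generated. So the setwise stabilizer $U_i$ of $p_i$ is generated by $T=\{r\in R\mid r_0=r_1=1\}\cong\Gamma^{\N}$ together with finitely many elements.

Adjoin letters $\tau_1,\tau_2$ to $U$, and require $\tau_i$ to commute with $U_i$. This takes two families, with $J=T$, and finitely many single relators. For a two-element set $p=u(p_i)$, the element $\tau_p=u\tau_iu^{-1}$ is now well defined. Impose the relations
\[\tau_p^2=1,\qquad \tau_p\tau_q\tau_p=\tau_{q'},\]
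where $q'$ is the image of $q$ under the transposition of $p$. Up to conjugation by $U$, there are finitely many of these. Finally, equate $\tau_1$ with the element of $R$ which transposes $p_1$. Call the resulting group $P$. It maps onto $W_R$ by sending $\tau_p$ to the transposition of $p$.

The elements $\tau_p$ generate a normal subgroup $Q$, and $P=QU$. The displayed relations present the symmetric group of each finite subset of $\Pi$, so $Q$ maps isomorphically onto $\FSym(\Pi)$. Suppose $fu$ maps to $1$, where $f\in Q$ and $u\in U$. Then $u$ is finitary. It must preserve every row, so it is a product in $U$ of transpositions within rows. By the last relation and its conjugates, $u\in Q$. Thus $fu\in Q$, and $fu=1$.
\end{proof}

\subsection{On the relations of a plane}

An injection $\Pi\to D$ transports the action of $R$ to a homomorphism $\beta:\Gamma^{\N}\to\Sym(D)$. We call $\beta$ a \textbf{block embedding}, and we call the image of the injection its \textbf{support}. Thus the factors of $\Gamma^{\N}$ act on disjoint copies of $\N$. If $D$ is countable, any two block embeddings whose supports have infinite complements are conjugate in $\Sym(D)$.

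Suppose a group $M$ is given by a finite tight presentation. Call a homomorphism $\Gamma^{\N}\to M$ \textbf{local} if it is conjugate in $M$ to one that factors through a continuous homomorphism to a vertex group. The requirement that two local homomorphisms be equal is a single family in the sense of Definition \ref{presentation}.

\begin{proposition}\label{machine}
There are a group $M$ given by a finite tight presentation, a homomorphism $\rho:M\to\Sym(\Pi\times\N)$ which is continuous on the vertex groups, and a homomorphism $s:\Sym(\Pi)\to M$ with the following properties.
\begin{enumerate}
\item $\rho s(\sigma)$ acts as $\sigma$ on $\Pi\times\{0\}$ and fixes all other points.
\item If $\beta$ is a block embedding whose support has infinite complement in $\Pi$, then $s\beta$ is local.
\item $M$ is generated by the images of three local homomorphisms $\lambda$, for each of which $\rho\lambda$ is a block embedding.
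\end{enumerate}
\end{proposition}
\begin{proof}
Call the sets $\Pi\times\{z\}$ \emph{layers}. For $H\subseteq\Sym(\Pi)$, let $H^{\N}$ act on $\Pi\times\N$ with one factor on each layer. For $\sigma\in\Sym(\Pi)$, let $\delta(\sigma)$ act as $\sigma$ on every layer, let $\delta_0(\sigma)$ act as $\sigma$ on layer $0$ only, and let $\delta_+(\sigma)$ act as $\sigma$ on the other layers only. Put
\[A=\Gamma^{\Pi},\qquad B=\FSym(\Pi)^{\N},\]
where $A$ acts vertically by $a(p,z)=(p,a_p(z))$. The point of these two groups is that both are normalized by $\delta(\sigma)$ for every $\sigma\in\Sym(\Pi)$.

Let $E=\FSym(\Pi)\,\Gamma_R\,\Gamma_C\subseteq W_R\cap W_C$, with the discrete topology. This group is finitely generated, because $\Gamma_R\Gamma_C\cong\Gamma\times\Gamma$ has three orbits on two-element subsets of $\Pi$. Hence $E^{\N}$ is finitely layered. It contains $B$.

\emph{The presentation.} The vertex groups are the permutation groups
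\begin{align*}
H_1&=W_R^{\N}, & H_3&=A\,\delta(R), & H_5&=\delta_0(R)\,\delta_+(C),\\
H_2&=W_C^{\N}, & H_4&=A\,\delta(C), & H_6&=\delta_0(C)\,\delta_+(R).
\end{align*}
Here $H_3\cong(\Gamma^{\N}\rtimes\Gamma)^{\N}$, with one factor for each row of $\Pi$. The group $H_4$ is described in the same way using columns, and $H_5\cong H_6\cong\Gamma^{\N}\times\Gamma^{\N}$. With these product topologies, all six groups act continuously. They are tight by Proposition \ref{tight} and Lemma \ref{wtight}. We make eight identifications of common subgroups, each of which is a family:
\[
\begin{array}{llll}
E^{\N}&\text{in }H_1\text{ and }H_2,\qquad & A&\text{in }H_3\text{ and }H_4,\\
\delta(R)&\text{in }H_1\text{ and }H_3, & \delta(C)&\text{in }H_2\text{ and }H_4,\\
\delta_0(R)&\text{in }H_1\text{ and }H_5, & \delta_+(C)&\text{in }H_2\text{ and }H_5,\\
\delta_+(R)&\text{in }H_1\text{ and }H_6, & \delta_0(C)&\text{in }H_2\text{ and }H_6.
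\end{array}
\]
Every involution of layer $0$ has the form $a^{-1}ba$ with $a\in A$ and $b\in B$. Indeed, let $a$ move the $i$-th $2$-cycle to layer $i$, and let $b$ transpose it there. Hence the permutations $\delta_0(t_R)\in H_1$ and $\delta_0(t_C)\in H_2$ can be written as words in $A\cup B$. Choose one such word for each, and impose these two equations as single relators. Let $M$ be the group so presented. All of the relations hold among permutations, so we obtain $\rho$. It is injective on each vertex group, and we regard these as subgroups of $M$.

\emph{The homomorphism $s$.} Let $F=R\ast C$. By Lemma \ref{rows}, $F$ maps onto $\Sym(\Pi)$. Let $K$ be the kernel. Define homomorphisms $d,d_0,d_+:F\to M$ by applying $\delta,\delta_0,\delta_+$ respectively, with values in $H_1$ on $R$ and in $H_2$ on $C$. The relations in $H_1,H_2,H_5,H_6$ show that $d_0(F)$ commutes with $d_+(F)$. It follows that
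\[d(f)=d_0(f)\,d_+(f)\qquad\text{for all }f\in F,\]
since both sides are homomorphisms which agree on $R$ and $C$.

Let $f\in R\cup C$. In $M$, conjugation by $d(f)$ preserves $A$ and acts on it as conjugation by the permutation $\delta(f)$ does. This is computed in $H_3$ or $H_4$. The same holds for $B$, by a computation in $H_1$ or $H_2$. So the action of $F$ on each of $A$ and $B$ factors through $\Sym(\Pi)$, and $d(K)$ centralizes both. By the two single relators, $d(K)$ centralizes $d_0(t_R)$ and $d_0(t_C)$. So does $d_+(K)$, and therefore so does $d_0(K)$.

The element $d_0(t_C)$ lies in $E^{\N}$, and hence in $H_1$. Part 3 of Lemma \ref{rows}, applied within $H_1$, shows that each element of $d_0(R)$ has the form $[d_0(r),d_0(t_C)]$. The symmetric statement holds for $d_0(C)$. Thus $d_0(F)$ is perfect, and it is normally generated by $d_0(t_R)$ and $d_0(t_C)$. The centralizer of $d_0(K)$ in $d_0(F)$ is a normal subgroup containing these two elements, so it is all of $d_0(F)$. Hence $\rho$ gives a central extension
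\[1\to d_0(K)\to d_0(F)\to\Sym(\Pi)\to1.\]
De la Harpe and McDuff \cite{HM} proved that the symmetric group of an infinite set is acyclic as a discrete group. In particular, its central extensions split. So $d_0(F)\cong\Sym(\Pi)\times d_0(K)$. As $d_0(F)$ is perfect and $d_0(K)$ is abelian, $d_0(K)=1$. Thus $d_0$ induces a homomorphism $s:\Sym(\Pi)\to M$ with property 1.

The restriction of $s$ to $R$ is a continuous homomorphism to $H_1$. A block embedding whose support has infinite complement in $\Pi$ is conjugate to the embedding $\Gamma^{\N}\to R$ on the even rows. This gives property 2.

\emph{Generators.} Consider $R^{\N}\subseteq H_1$, $C^{\N}\subseteq H_2$ and $A\subseteq H_3$. Each is a countable power of $\Gamma$ whose factors act on the lines of $\N^3$ parallel to one axis. Enumerating the lines gives three local homomorphisms $\lambda$ such that $\rho\lambda$ is a block embedding. Let $M_0$ be the subgroup they generate.

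By part 2 of Lemma \ref{rows}, applied in each layer, every element of $B$ is a product in $E^{\N}$ of three elements of $(B\cap R^{\N})\cup(B\cap C^{\N})$. So $B\subseteq M_0$. Next, $H_1=B\,R^{\N}\,\Gamma_C^{\N}$, and $\Gamma_C^{\N}\subseteq E^{\N}$ is identified with a subgroup of $C^{\N}$. So $H_1\subseteq M_0$, and symmetrically $H_2\subseteq M_0$. The other four vertex groups are generated by $A$ and by subgroups of $H_1$ and $H_2$. Thus $M_0=M$.
\end{proof}

\subsection{Realizing $\Sym(\N)$}

\begin{theorem}\label{main2}
The Polish group $\Sym(\N)$ has a finite tight presentation. Consequently, there is a Peano continuum $X$ such that $\piqx$ and $\Sym(\N)$ are isomorphic topological groups.
\end{theorem}
\begin{proof}
Let $D$, $G$ and $G_i$ be as in Lemma \ref{triangle}. For $i=1,2,3$, choose an injection $\Pi\times\N\to D$ which carries layer $0$ onto $D\setminus D_i$ and whose image has infinite complement. Transporting Proposition \ref{machine} along it gives a group $M_i$ and homomorphisms $\rho_i:M_i\to G$ and $s_i:G_i\to M_i$, where $\rho_is_i$ is the inclusion.

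For $i<j$, Lemma \ref{rows} shows that $G_i\cap G_j$ is generated by the images of two block embeddings $\beta,\beta'$ with support $D\setminus(D_i\cup D_j)$. This support has infinite complement in both $D\setminus D_i$ and $D\setminus D_j$. Hence $s_i\beta$, $s_j\beta$, $s_i\beta'$ and $s_j\beta'$ are local. Let $P$ be the quotient of $M_1\ast M_2\ast M_3$ by the six families $s_i\beta=s_j\beta$ and $s_i\beta'=s_j\beta'$. The $\rho_i$ induce a homomorphism $\rho:P\to G$. In $P$, the maps $s_i$ and $s_j$ agree on $G_i\cap G_j$. By Lemma \ref{triangle} they extend to a homomorphism $s:G\to P$, and $\rho s$ is the identity.

The group $P$ is generated by the images of nine local homomorphisms $\lambda$, three from each $M_i$. Each $\rho\lambda$ is a block embedding whose support has infinite complement in $D$. It is therefore conjugate in $G$ to a block embedding into $G_1$ whose support has infinite complement in $D\setminus D_1$. It follows that $s\rho\lambda$ is local. Let $P'$ be the quotient of $P$ by the nine families $\lambda=s\rho\lambda$.

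These relations hold after applying $\rho$, so $\rho$ descends to $P'$. The map $G\to P'$ induced by $s$ is now surjective, and $\rho$ is a left inverse for it. Thus $\rho:P'\to G$ is an isomorphism. It is continuous on each vertex group, so $G$ has a finite tight presentation. Theorem \ref{realize} provides $X$.
\end{proof}

\begin{example}
Let $X$ be a model of $\Sym(\N)$, or of $SL_n(\mathbb{Q}_p)$ with $n\geq2$. These groups have no proper open normal subgroup. The canonical homomorphism from $\piqx$ to the first shape group is continuous and its target is an inverse limit of discrete groups, so it is trivial. Thus shape detects no element of the fundamental group, although the quotient topology is completely metrizable. Compare \cite[Section 3.2]{BF}.
\end{example}

\begin{remark}\label{dimtwo}
Every Polish group with a model has a model of dimension at most two. Dranishnikov \cite{Dran} constructed a map $f$ from the $2$-dimensional Menger compactum onto the Hilbert cube which is $1$-soft and polyhedrally $2$-soft. That is, partial lifts through $f$ extend over compact pairs of dimension at most one, and over compact polyhedral pairs of dimension at most two. Embed a model $X$ in the Hilbert cube and let $X'=f^{-1}(X)$. Peano continua are exactly the compact metric absolute extensors in dimension one, so $X'$ is a Peano continuum by the first lifting property. By the second, $X'\to X$ induces a bijection of fundamental groups. This bijection is a homeomorphism by Lemma \ref{openmap}.
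\end{remark}

All of the groups realized above are non-archimedean. By Lemma \ref{open}, a topological group with a model is discrete if some neighborhood of $1$ contains no non-trivial subgroup. This rules out non-discrete Lie groups and Banach spaces, but it does not rule out the unitary group of a separable Hilbert space in the strong operator topology.

\begin{problem}\label{connected}
Is there a Peano continuum $X$ for which $\piqx$ is a non-trivial connected Polish group? Does every non-archimedean Polish group with a model have a finite tight presentation?
\end{problem}

\end{document}
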